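\documentclass[leqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tPhi}{\widetilde{\Phi}}
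\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Stabd}{\Stab^{\dagger}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Wall-crossing in codimension one on Enriques surfaces]{Wall-crossing in codimension one for moduli spaces on an arbitrary Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

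\begin{abstract}
Nuer and Yoshioka proved that the moduli spaces $M_\sigma(\bv)$ and $M_\tau(\bv)$ attached to two generic stability conditions on an Enriques surface $X$ are birational when $\bv^2>0$. For generic $X$ they showed that a derived (anti-)autoequivalence identifies them in codimension one. We determine exactly when this stronger statement holds. It is true on every complex Enriques surface and for every Mukai vector, unless $\bv^2=2$ and $\bv$ is the sum of two spherical classes. For each of the excluded vectors it is false: there are two moduli spaces of class $\bv$ which are not isomorphic in codimension one by any map. Such vectors exist if and only if $X$ contains two smooth rational curves with odd intersection number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli space of Bridgeland semistable objects depends on a stability condition, and most applications rest on controlling this dependence. For a primitive Mukai vector of positive square on a K3 surface, Bayer and Macr\`i showed that the moduli spaces for any two generic stability conditions are identified by a derived (anti-)autoequivalence, away from closed subsets of codimension at least two \cite[Theorem 1.1]{BM14b}. This says much more than birationality, because it matches the universal families over an open set which meets every divisor.

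The analogue for an Enriques surface $X$ is the main theorem of Nuer and Yoshioka \cite[Theorem 1.1]{NY}. For any Mukai vector of positive square, they obtain a birational map induced by an (anti-)autoequivalence. Their bound on the codimension, however, assumes that $\Pic(\X)=\varpi^*\Pic(X)$, where $\varpi\colon\X\to X$ is the K3 cover. This excludes every Enriques surface containing a smooth rational curve, and a dense set of others.

The purpose of this paper is to settle what happens without this assumption. One might expect that it can simply be deleted. We show that this is so except for one family of three-dimensional moduli spaces, and that the statement fails for every Mukai vector in that family.

\subsection*{Summary of results and techniques}
We work over $\C$. Let $\Lambda$ be the Mukai lattice of $X$ and $\Stabd(X)$ the distinguished component of its space of stability conditions. A Mukai vector $\bv$ determines the determinant $L$ of an object up to adding $K_X$, so that
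\[
M_\sigma(\bv)=M_\sigma(\bv,L)\sqcup M_\sigma(\bv,L+K_X).
\]
We say that an (anti-)autoequivalence $\Phi$ of $\Db(X)$ \emph{induces a birational map} between two moduli spaces if they have dense open subsets $U$ and $U'$ such that $\Phi$ takes the semistable objects lying over $U$ exactly to those lying over $U'$. It then gives an isomorphism $U\cong U'$. A birational map is an \emph{isomorphism in codimension one} if $U$ and $U'$ can be chosen with complements of codimension at least two.

\begin{Def}\label{def:A2}
The pair $(\bv,L)$ is \emph{of type $A_2$} if $\bv^2=2$ and there are spherical objects $T_1,T_2\in\Db(X)$ such that $T_1\oplus T_2$ has Mukai vector $\bv$ and determinant $L$. The vector $\bv$ is of type $A_2$ if $(\bv,L)$ is so for some $L$.
\end{Def}

Our first result makes no assumption on $X$, on the divisibility of $\bv$, or on the sign of $\bv^2$.

\begin{Thm}\label{thm:main}
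Let $X$ be an Enriques surface, let $0\neq\bv\in\Lambda$, and let $\sigma,\tau\in\Stabd(X)$ be generic with respect to $\bv$. There is an (anti-)autoequivalence $\Phi$ of $\Db(X)$ which induces a birational map $M_\sigma(\bv,L)\dashrightarrow M_\tau(\bv,L)$ for both determinants $L$, with the following properties.
\begin{enumerate}
\item If $(\bv,L)$ is not of type $A_2$, and in particular if $\bv^2\neq2$, then $\Phi$ induces an isomorphism in codimension one.
\item If $\bv^2\leq1$, then $\Phi$ is an autoequivalence and induces an isomorphism.
\end{enumerate}
\end{Thm}

The second result shows that the exception is necessary, even if arbitrary birational maps are allowed.

\begin{Thm}\label{thm:sharp}
Let $X$ be an Enriques surface.
\begin{enumerate}
\item If $(\bv,L)$ is of type $A_2$, then there are generic $\sigma_+,\sigma_-\in\Stabd(X)$, in adjacent chambers, such that $M_{\sigma_+}(\bv,L)$ and $M_{\sigma_-}(\bv,L)$ are not isomorphic in codimension one. Neither are $M_{\sigma_+}(\bv)$ and $M_{\sigma_-}(\bv)$. The pair $(\bv,L+K_X)$ is not of type $A_2$.
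\item Pairs of type $A_2$ exist if and only if $X$ contains two smooth rational curves with odd intersection number.
\end{enumerate}
\end{Thm}

For example, if two smooth rational curves satisfy $(C_1,C_2)=1$, as happens on the surfaces of \cite{Kon}, then $\bv=(2,C_1+C_2,-1)$ is of type $A_2$.

We give two applications of Theorem \ref{thm:main}. In the first, the Mukai vector varies as well.

\begin{Cor}\label{cor:orbits}
Let $\bv=m\bv_0$ and $\bv'=m\bv_0'$, where $m>0$ and $\bv_0,\bv_0'$ are primitive vectors with the same square. If this square is even, assume that $c_1(\bv_0)\equiv c_1(\bv_0')$ modulo $2\Num(X)$. Let $\sigma,\tau\in\Stabd(X)$ be generic for $\bv$ and $\bv'$, respectively. If $\bv$ is not of type $A_2$, then an (anti-)autoequivalence induces an isomorphism in codimension one between $M_\sigma(\bv)$ and $M_\tau(\bv')$.
\end{Cor}

Thus, on every Enriques surface, $M_\sigma(\bv,L)$ is identified in this way with $\Hilb^{(\bv^2+1)/2}(X)$ when $\bv$ is primitive of odd positive square. This removes the genericity assumption from \cite[Theorem 1.2]{NY}. If $\bv$ is primitive but $\varpi^*\bv$ is not, then one can take $\bv'=(2,0,-\bv^2/4)$.

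The second application removes the restriction to the distinguished component.

\begin{Cor}\label{cor:components}
Theorem \ref{thm:main} holds for all generic stability conditions $\sigma,\tau$ on $X$ which are invariant under $-\otimes\OO_X(K_X)$.
\end{Cor}

We do not treat non-invariant stability conditions, if any exist, or fields of positive characteristic.

The main tool for Theorem \ref{thm:main} is a duality on isotropic walls. On a special Enriques surface, a general point of a wall may pull back to a point of $\Stabd(\X)$ which lies on many walls, so wall-crossing functors on $\X$ need not commute with the covering involution. We therefore slide the stability condition along the wall until its central charge is fixed by a suitable antilinear involution. We then lift this involution to the unique anti-autoequivalence of $\Db(\X)$ which fixes the stability condition. By uniqueness, the lift descends to $X$. The remaining walls are handled by reflections and by a single numerical inequality, whose only borderline case is type $A_2$.

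In that case the moduli space is a reducible threefold. We prove Theorem \ref{thm:sharp} by showing that a plane passes from one irreducible component to another when the wall is crossed, and that exactly one of these two components is rationally connected.

\subsection*{Relation to other work}
The closest earlier work is \cite{NY}. We use its dimension formula for stacks of Harder--Narasimhan filtrations, together with the results of Nuer and Yoshioka on moduli spaces collected there, but not its classification of walls. The reduction by reflections in Section \ref{sec:wall} follows \cite[Section 6]{BM14b} and \cite[Section 6]{NY}, and the isometry in Section \ref{sec:isotropic} is the one in \cite[Proposition 10.1]{NY}. In \cite{NY} the assumption on $\Pic(\X)$ is used for the walls of ``induced Li--Gieseker--Uhlenbeck'' type. Without it, and for $\bv^2\neq 2$, an isomorphism across these walls is constructed in \cite[Sections 10.3 and 10.4]{NY}, but it is left open whether that isomorphism comes from $\Db(X)$. The numerical configuration of type $A_2$ appears in \cite[Lemma 6.2]{NY}, although \cite[Theorem 5.8]{NY} lists it among the small contractions. The reducible threefolds were found in the appendix of \cite{NY}.

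Beckmann \cite{Bec} proved birationality for generic $X$ and primitive $\varpi^*\bv$ by descending functors from $\X$. Lifting a Hodge isometry to the stabilizer of a stability condition is an idea of Huybrechts \cite[Proposition 1.4]{Huy}. Deformations along a wall are also used, for a different purpose, in \cite{NTT}. The reduction of Mukai vectors by autoequivalences, as in Corollary \ref{cor:orbits}, goes back to \cite{Yos03,MMS,Yos18}. Corollary \ref{cor:components} relies on a theorem about K3 surfaces from the recent preprint \cite{Comp}, which is used nowhere else in the paper.

\subsection*{Notation}
The covering involution of $\X$ is $\iota$, and $E(K_X)=E\otimes\OO_X(K_X)$. The derived dual is denoted by $\D$, and an \emph{anti-autoequivalence} is the composition of $\D$ with an autoequivalence. We write $\bP V$ for the space of lines in $V$. Numbered references to \cite{NY} follow the arXiv version.

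An object $T\in\Db(X)$ is \emph{spherical} if $T\cong T(K_X)$ and $\RHom(T,T)=\C\oplus\C[-2]$. It is \emph{exceptional} if $\RHom(T,T)=\C$. In both cases there is an autoequivalence $R_T$ with
\[
R_T(E)=\Cone\Big(\bigoplus_{T'}\RHom(T',E)\otimes T'\to E\Big),
\]
where $T'$ runs over the isomorphism classes among $T$ and $T(K_X)$. It acts on $\Lambda$ as the reflection $R_\bw$ in $\bw=\bv(T)$.

\section{Review: Stability conditions and moduli spaces}\label{sec:review}

This section collects the known results which we use. Our general reference is \cite[Section 3]{NY}.

\subsection{Mukai lattices}\label{subsec:lattices}
The lattice
\[
\Lambda=\{(r,c,\tfrac s2)\mid r,s\in\Z,\ r\equiv s \bmod 2,\ c\in\Num(X)\}
\]
carries the Mukai pairing $\langle\bv(E),\bv(F)\rangle=-\chi(E,F)$. It is odd and unimodular of signature $(2,10)$, and $\bv^2\equiv\rk\bv \bmod 2$. For primitive $\bv$, the divisibility $\ell(\bv)$ of $\varpi^*\bv$ is $1$ or $2$. It equals $2$ if and only if $r$ and $c$ are divisible by $2$, if and only if $\bv$ is characteristic. In that case $8$ divides $\bv^2$, and $\bv$ pairs evenly with every class of even rank. By a theorem of Wall \cite{Wal}, $O(\Lambda)$ acts transitively on the primitive vectors with given $\bv^2$ and $\ell(\bv)$.

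Let $\tH=H^*(\X,\Z)$ be the Mukai lattice of $\X$ and $\tL$ its algebraic part. The maps $\varpi^*\colon\Lambda\to\tL$ and $\varpi_*\colon\tH\to\Lambda$ are adjoint, with $\varpi_*\varpi^*=2$ and $\varpi^*\varpi_*=1+\iota^*$. The anti-invariant elements of $\tL$ are divisor classes orthogonal to an ample class. Hence they form an even negative definite lattice without vectors of square $-2$. For $\bx\in\tL$ we put $\delta(\bx)=\bx-\iota^*\bx$, so that
\begin{equation}\label{eq:delta}
2\bx=\varpi^*\varpi_*\bx+\delta(\bx),\qquad 4\bx^2=2(\varpi_*\bx)^2+\delta(\bx)^2.
\end{equation}

Let $K(X)$ be the topological K-group. The kernel of $\bv\colon K(X)\to\Lambda$ has order two, and we identify the elements of $K(X)$ with the pairs $(\bv,L)$. Every (anti-)autoequivalence acts on $K(X)$, and $R_T$ acts as an involution.

A spherical object $T$ has only scalar endomorphisms and satisfies $T\cong T(K_X)$, so $T\cong\varpi_*S$ for some $S\in\Db(\X)$; see \cite{BrM,Plo}. Then $\RHom(T,T)=\RHom(S,S)\oplus\RHom(\iota^*S,S)$, so $S$ is spherical and the second summand vanishes. For $\bs=\bv(S)$ we get
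\begin{equation}\label{eq:spherical}
\bv(T)=\varpi_*\bs,\qquad \bs^2=-2,\qquad\delta(\bs)^2=-4 .
\end{equation}

\subsection{Stability conditions}
All stability conditions $\sigma=(Z,\PP)$ are numerical and have the support property. We write $Z=\langle\mho_\sigma,-\rangle$. For $Y=X$ or $\X$, consider the complexified algebraic classes whose real and imaginary parts span a positive plane. They form two components, exchanged by complex conjugation, and $P^+(Y)$ is the one containing $e^{i\omega}$ for ample $\omega$. Let $P_0^+(\X)\subset P^+(\X)$ be the complement of the hyperplanes orthogonal to the $(-2)$-classes of $\tL$, and let $P_0^+(X)=(\varpi^*)^{-1}P_0^+(\X)$. The latter is the complement in $P^+(X)$ of the hyperplanes orthogonal to certain classes in $\Lambda$ of square $-1$ or $-2$.

An anti-autoequivalence $\Phi$ acts on stability conditions as follows: $\Phi\sigma$ has slices $\Phi(\PP(-\phi))$, and $\mho_{\Phi\sigma}=\overline{\Phi_*\mho_\sigma}$. The functor $\D$ sends skyscraper sheaves to their shifts, so it preserves the set of geometric stability conditions, and hence $\Stabd(Y)$.

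\begin{Thm}\label{thm:K3}
The following hold on the K3 surface $\X$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{Bri})} The map $\Stabd(\X)\to P_0^+(\X)$ is a covering. The autoequivalences which preserve $\Stabd(\X)$ and act trivially on $\tH$ act freely and transitively on its fibres.
\item \textup{(\cite{HMS,Har}; see \cite[Section 1.3]{Huy})} A Hodge isometry of $\tH$ is induced by an autoequivalence if and only if it preserves $P^+(\X)$. It is then induced by one which preserves $\Stabd(\X)$.
\item \textup{(\cite[Sections 6 and 7]{BM14a})} For primitive $\bx\in\tL$ and a generic stability condition in $\Stabd(\X)$, the moduli space of class $\bx$ is a point if $\bx^2=-2$, and a K3 surface if $\bx^2=0$.
\end{enumerate}
\end{Thm}

Semistability is a closed condition and stability an open one. So for $\bx$ as in (3) and an arbitrary point of $\Stabd(\X)$, semistable objects of class $\bx$ exist, and the stable ones form a possibly empty open subset of a point or of a K3 surface.

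\begin{Thm}[{\cite{MMS,Nue}; see \cite[Section 3.2 and Lemma 10.5]{NY}}]\label{thm:Enriques}
The map $\Stabd(X)\to P_0^+(X)$ is a surjective covering. Every $\sigma\in\Stabd(X)$ is invariant under $-\otimes\OO_X(K_X)$ and induces an $\iota^*$-invariant $\ts\in\Stabd(\X)$ with $\mho_{\ts}=\varpi^*\mho_\sigma$. The functors $\varpi^*$ and $\varpi_*$ preserve and detect semistability of any given phase. The $\sigma$-stable objects with $E\cong E(K_X)$ are exactly the objects $\varpi_*F$, where $F$ is $\ts$-stable and $F\not\cong\iota^*F$. For any other $\sigma$-stable object $E$, the pull-back $\varpi^*E$ is $\ts$-stable.
\end{Thm}

\subsection{Moduli spaces}
Let $\MM_\sigma(\ba)$ be the stack of $\sigma$-semistable objects of class $\ba$ and of a fixed phase. The possible phases differ by even shifts, which we suppress. The walls for $\ba$ are locally finite, and $\sigma$ is \emph{generic} if it lies on none of them. For generic $\sigma$ there is a projective moduli space $M_\sigma(\ba)$ of S-equivalence classes.

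\begin{Thm}[{\cite{Nue,Yos18}; see \cite[Sections 3.5 and 8.2.1]{NY}}]\label{thm:moduli}
Let $\sigma\in\Stabd(X)$ be generic for $\ba=m\ba_0$, where $\ba_0$ is primitive and $m>0$.
\begin{enumerate}
\item If $\ba^2>0$, then $\dim\MM_\sigma(\ba)=\ba^2$, and the strictly semistable locus has smaller dimension.
\item If $\ba^2=0$, then $\dim\MM_\sigma(\ba)\leq\lfloor m\ell(\ba_0)/2\rfloor$. Moreover $M_\sigma(\ba_0)\neq\varnothing$, and $M_\sigma(\ba_0)\cong X$ if $\ell(\ba_0)=2$.
\item If $\ba^2<0$ and $\MM_\sigma(\ba)\neq\varnothing$, then $\ba_0^2\in\{-1,-2\}$ and $\dim\MM_\sigma(\ba)=\lfloor\ba^2/2\rfloor$.
\item If $\ba^2=-2$, then $M_\sigma(\ba)\neq\varnothing$ if and only if $c_1(\ba)$ is congruent modulo $2$ to a nodal cycle, that is, an effective divisor $D$ with $(D^2)=-2$ and $H^1(\OO_D)=0$.
\end{enumerate}
\end{Thm}

By deformation theory, every component of $\MM_\sigma(\ba)$ has dimension at least $\ba^2$. So in case (1), $M_\sigma(\ba)$ has pure dimension $\ba^2+1$.

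\section{Equivalences from the covering K3 surface}\label{sec:lifting}

We call an (anti-)autoequivalence $\tPhi$ of $\Db(\X)$ a \emph{lift} of $\Phi$ if $\varpi^*\Phi\cong\tPhi\varpi^*$ and $\Phi\varpi_*\cong\varpi_*\tPhi$ at the level of Fourier--Mukai kernels. By \cite[Theorem 4.5]{BrM}, an autoequivalence which commutes with $\iota^*$ is the lift of an autoequivalence of $\Db(X)$. The same holds for anti-autoequivalences, since $\D$ commutes with $\varpi^*$, $\varpi_*$ and $\iota^*$.

\begin{Lem}\label{lem:descent}
Let $\tPhi$ be an (anti-)autoequivalence of $\Db(\X)$ whose action on $\tH$ commutes with $\iota^*$. Suppose that $\tPhi$ maps some $\iota^*$-invariant stability condition to an $\iota^*$-invariant point of $\Stabd(\X)$. Then $\tPhi$ is the lift of an (anti-)autoequivalence of $\Db(X)$.
\end{Lem}

\begin{proof}
The autoequivalence $\tPhi\circ\iota^*\circ\tPhi^{-1}\circ\iota^*$ acts trivially on $\tH$ and fixes a point of $\Stabd(\X)$. It is therefore the identity, by Theorem \ref{thm:K3}(1).
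\end{proof}

\begin{Prop}\label{prop:lifting}
Let $g$ be a Hodge isometry of $\tH$ which commutes with $\iota^*$, and let $\sigma,\sigma'\in\Stabd(X)$. If $g(\varpi^*\mho_\sigma)$ equals $\varpi^*\mho_{\sigma'}$ (resp.\ its complex conjugate), then there is an autoequivalence (resp.\ anti-autoequivalence) $\Phi$ of $\Db(X)$ such that $\Phi\sigma=\sigma'$ and a lift of $\Phi$ acts on $\tH$ as $g$.
\end{Prop}

\begin{proof}
The isometry $g$ (resp.\ $g\circ\D_*$) preserves $P^+(\X)$. By Theorem \ref{thm:K3}(2), $g$ is induced by an autoequivalence (resp.\ anti-autoequivalence) $\tPhi$ preserving $\Stabd(\X)$. The stability conditions $\tPhi\ts$ and $\ts'$ have the same central charge. By Theorem \ref{thm:K3}(1) we may thus assume that $\tPhi\ts=\ts'$. By Lemma \ref{lem:descent}, $\tPhi$ is the lift of some $\Phi$. Since $\varpi^*$ preserves and detects semistability, $\Phi\sigma=\sigma'$.
\end{proof}

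We also need to keep track of determinants.

\begin{Lem}\label{lem:det}
Let $\Phi$ be an (anti-)autoequivalence which fixes $\bv\in\Lambda$ and has a lift acting on $\tH$ as $g$. Suppose that $g(\bx)\in\{\bx,\iota^*\bx\}$ for all $\bx\in\tH$ with $\varpi_*\bx=\bv$. Then, possibly after composition with $-\otimes\OO_X(K_X)$, the functor $\Phi$ fixes both classes $(\bv,L)\in K(X)$.
\end{Lem}

\begin{proof}
If $\rk\bv$ is odd, then $-\otimes\OO_X(K_X)$ exchanges the two classes, and the claim is clear. Suppose that $\rk\bv$ is even, and identify $\tH$ with the topological K-group of $\X$. The push-forward $H^2(\X,\Z)\to H^2(X,\Z)$ is onto, because its cokernel is $H_2(\Z/2\Z,\Z)=0$ by Poincar\'e duality and Hopf's theorem. The image of $\varpi_*\colon\tH\to K(X)$ also contains a class of rank two and the class of a point. It therefore contains all classes of even rank. Writing $(\bv,L)=\varpi_*\bx$ in $K(X)$, we get $\Phi_*(\bv,L)=\varpi_*g(\bx)=\varpi_*\bx$.
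\end{proof}

\section{The abelian category associated to a wall}\label{sec:wall}

In Sections \ref{sec:wall}--\ref{sec:codim} we fix $\sigma_0=(Z_0,\PP_0)\in\Stabd(X)$ such that
\[
\HH=\{\ba\in\Lambda\mid\Im Z_0(\ba)=0\}
\]
has rank two. Up to rotation, a very general point of a wall is of this form. The kernel of $Z_0$ on $\HH_\R$ is a negative definite line. In particular, $\HH$ is hyperbolic as soon as it contains a class of positive square.

The category $\cA=\PP_0(0)$ is abelian of finite length, and its simple objects are the $\sigma_0$-stable ones. We call a class \emph{effective} if it is the class of a nonzero object of $\cA$. By the support property, only finitely many effective classes have $Z_0$ below a given bound. For simple objects $S$ and $S'$, Serre duality gives
\begin{equation}\label{eq:simple}
\langle\bv(S),\bv(S')\rangle=\ext^1(S,S')\geq0\qquad\text{unless $S'\cong S$ or $S'\cong S(K_X)$.}
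\end{equation}
We call a simple object $T$ \emph{rigid} if $\bv(T)^2<0$. It is then exceptional if $T\not\cong T(K_X)$. Otherwise it has even rank, and is spherical.

Choose a linear form $\theta$ on $\HH_\R$ which is not proportional to $Z_0$, and put $\mu=\theta/Z_0$. An object $E\in\cA$ is \emph{$\pm$-semistable} if $\pm\mu(F)\leq\pm\mu(E)$ for all nonzero subobjects $F$, and $\pm$-stability is defined similarly. These two notions describe the two sides of the wall; see \cite[Section 5 and Example 6.14]{NY}. More precisely, let $\ba\in\HH$ satisfy $Z_0(\ba)>0$. Let $\sigma_\pm$ be generic, sufficiently close to $\sigma_0$, and on opposite sides of the hypersurface where $Z(\HH)$ lies on a line. With a suitable labelling, $\MM_{\sigma_\pm}(\ba)$ is the stack $\MM_\pm(\ba)$ of $\pm$-semistable objects of class $\ba$ in $\cA$, and the stable objects and Harder--Narasimhan filtrations also agree. We write $M_\pm(\ba)$ for the moduli space. If $\ba\neq0$ is not effective, then $\MM_\pm(\ba)=\varnothing$.

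The next lemma is a version of \cite[Proposition 6.15]{NY} which is independent of the signature of $\HH$.

\begin{Lem}\label{lem:reflection}
Let $T\in\cA$ be a rigid simple object of class $\bw$. Then $\mu(T)$ is the smallest or the largest slope of an object of $\cA$. Moreover, one of the two functors $R=R_T^{\pm1}$ induces isomorphisms $\MM_+(\ba)\cong\MM_-(R_\bw\ba)$ for all $\ba\in\HH\setminus\Q\bw$.
\end{Lem}

\begin{proof}
If there were simple objects of both smaller and larger slope than $T$, then $\bw$ would be a positive combination of their classes, and \eqref{eq:simple} would give $\bw^2\geq0$. This proves the first claim. By symmetry we may assume that $\mu(T)$ is smallest, and we show that $R=R_T$ works.

Let $T'$ run over the isomorphism classes among $T$ and $T(K_X)$, and put
\[
\cA'=\{E\in\cA\mid\Hom(E,T')=0\text{ for all }T'\},\qquad
\cA''=\{E\in\cA\mid\Hom(T',E)=0\text{ for all }T'\}.
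\]
For $E\in\cA'$, the complexes $\RHom(T',E)$ are concentrated in degrees $0$ and $1$ by Serre duality. The evaluation map $\bigoplus\Hom(T',E)\otimes T'\to E$ is injective, because the $T'$ are simple. Hence $R_T(E)\in\cA$. From $R_T(T')=T'(K_X)[-1]$ we get $\Hom(T',R_TE)=\Hom(T'(K_X)[1],E)=0$, so $R_T(E)\in\cA''$. The dual argument, applied to
\[
R_T^{-1}(E)=\Cone\Big(E\to\bigoplus\RHom(E,T')^\vee\otimes T'\Big)[-1],
\]
shows that $R_T^{-1}(\cA'')\subset\cA'$. Thus $R_T\colon\cA'\to\cA''$ is an equivalence, and it matches short exact sequences.

A $+$-semistable object of slope greater than $\mu(T)$ lies in $\cA'$, and $\cA'$ is closed under quotients. Using the first Harder--Narasimhan factor, we see that $E\in\cA'$ fails to be $+$-semistable if and only if there is an exact sequence $0\to F\to E\to G\to0$ of nonzero objects of $\cA'$ with $\mu(F)>\mu(G)$. Dually, a $-$-semistable object of slope greater than $\mu(T)$ lies in $\cA''$, and $E\in\cA''$ fails to be $-$-semistable if and only if there is such a sequence in $\cA''$ with $\mu(F)<\mu(G)$. The sign of $\mu(F)-\mu(G)$ is given by the orientation of the pair $(\bv(F),\bv(G))$ in $\HH_\R$. Since $R_\bw$ reverses orientation, the lemma follows.
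\end{proof}

\section{Isotropic walls}\label{sec:isotropic}

Here we treat the walls of Hilbert--Chow, Li--Gieseker--Uhlenbeck and induced Li--Gieseker--Uhlenbeck type all at once. The first step is to move $\sigma_0$ into a special position.

\begin{Lem}\label{lem:slide}
Suppose that $\HH$ is hyperbolic. Without changing $\cA$, $\HH$ or $Z_0|_\HH$, we can replace $\sigma_0$ by a stability condition in $\Stabd(X)$ with $\Re\mho_{\sigma_0}\in\HH_\R$ and $\Im\mho_{\sigma_0}\in\HH_\R^\perp$.
\end{Lem}

\begin{proof}
Write $\mho_{\sigma_0}=\alpha+\beta+i\xi$ with $\alpha\in\HH_\R$ and $\beta,\xi\in\HH_\R^\perp$, and put $\mho(t)=\alpha+t\beta+i\xi$ for $0\leq t\leq1$. The Gram determinant of the real and imaginary parts of $\mho(t)$ is
\[
\alpha^2\xi^2+t^2\big(\beta^2\xi^2-\langle\beta,\xi\rangle^2\big).
\]
Since $\xi^2>0$ and $\HH^\perp$ has signature $(1,9)$, the coefficient of $t^2$ is at most zero. The determinant is positive for $t=1$, and hence for all $t\in[0,1]$. So $\mho(t)\in P^+(X)$. A class in $\Lambda$ which is orthogonal to $\mho(t)$ lies in $\HH$, and is therefore orthogonal to $\mho(1)$. Thus $\mho(t)\in P_0^+(X)$, and the path lifts to a path in $\Stabd(X)$ ending at $\sigma_0$.

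It remains to see that the slice of phase $0$ is locally constant along this path. Let $(Z,\PP)$ and $(Z',\PP')$ satisfy $\Im Z=\Im Z'$, with slicings at distance less than $1/8$. Suppose that $E\in\PP(0)$ does not lie in $\PP'(0)$. Since $\Im Z'(E)=0$, the first Harder--Narasimhan factor $F$ of $E$ for $\PP'$ has $\Im Z(F)=\Im Z'(F)>0$. Both $F$ and the cone of $F\to E$ lie in $\PP((-\frac14,\frac14))$. So $F$ is a subobject of $E$ in the heart $\PP((-\frac12,\frac12])$, which contradicts the semistability of $E$. By symmetry, $\PP(0)=\PP'(0)$.
\end{proof}

\begin{Prop}\label{prop:duality}
Let $\bv\in\HH$, and suppose that $\HH$ contains a primitive isotropic class $\bu$ with $0<\langle\bv,\bu\rangle\leq\ell(\bu)$. Then there is an anti-autoequivalence $\Phi$ of $\Db(X)$ which fixes both classes $(\bv,L)$ and induces an isomorphism $M_+(\bv)\cong M_-(\bv)$.
\end{Prop}

\begin{proof}
The lattice $\HH$ is hyperbolic, so we may assume that $\sigma_0$ is as in Lemma \ref{lem:slide}. The classes $\tilde\bv=\varpi^*\bv$ and $\tilde\bu=\varpi^*\bu/\langle\bv,\bu\rangle$ are integral, and $\langle\tilde\bv,\tilde\bu\rangle=2$. Define $g\colon\tH\to\tH$ by
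\[
g(\bx)=-\bx+\langle\bx,\tilde\bu\rangle\tilde\bv+\langle\bx,\tilde\bv\rangle\tilde\bu-\bv^2\langle\bx,\tilde\bu\rangle\tilde\bu .
\]
It fixes $\tilde\bu$ and $\tilde\bv$, and it equals $-1$ on their orthogonal complement. In other words $g=2p-1$, where $p$ is the orthogonal projection onto $\varpi^*\HH_\Q$. Thus $g$ is a Hodge isometry which commutes with $\iota^*$ and sends $\varpi^*\mho_{\sigma_0}$ to its complex conjugate.

Proposition \ref{prop:lifting} gives an anti-autoequivalence $\Phi$ with $\Phi\sigma_0=\sigma_0$ which acts trivially on $\HH$. It restricts to an exact contravariant equivalence of $\cA$ preserving all Mukai vectors. So it turns the subobjects of $E$ into quotients of $\Phi(E)$ of the same slope, and therefore exchanges $+$-semistable and $-$-semistable objects. As $\Phi$ also acts on families, it induces an isomorphism $M_+(\bv)\cong M_-(\bv)$.

Finally, let $\bx\in\tH$ satisfy $\varpi_*\bx=\bv$. Then $2p(\bx)=p(\bx+\iota^*\bx)=p(\tilde\bv)=\tilde\bv$, so $g(\bx)=\tilde\bv-\bx=\iota^*\bx$. We conclude by Lemma \ref{lem:det}, noting that $-\otimes\OO_X(K_X)$ preserves $M_-(\bv)$.
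\end{proof}

\section{Codimension estimates and \texorpdfstring{$A_2$}{A2}-walls}\label{sec:codim}

In this section $\bv$ is an effective class such that
\begin{equation}\label{eq:positive}
\langle\bv,\ba\rangle>0\quad\text{for every effective class }\ba .
\end{equation}
In particular $\bv^2>0$ and $\HH$ is hyperbolic. The open substack $\UU=\MM_+(\bv)\cap\MM_-(\bv)$ consists of the objects whose simple factors in $\cA$ all have slope $\mu(\bv)$. It is a union of S-equivalence classes on both sides of the wall. So it is the preimage of open subsets $U_\pm\subset M_\pm(\bv)$, and the identity functor induces $U_+\cong U_-$.

\begin{Def}
Under assumption \eqref{eq:positive}, we say that $\sigma_0$ lies on an \emph{$A_2$-wall} for $\bv$ if $\bv^2=2$ and $\bv=\bw_1+\bw_2$, where $\bw_1,\bw_2$ are effective classes of square $-2$.
\end{Def}

\begin{Prop}\label{prop:codim}
Assume \eqref{eq:positive}. Suppose that $\HH$ contains no class $\bu$ as in Proposition \ref{prop:duality}, and that $\sigma_0$ does not lie on an $A_2$-wall for $\bv$. Then the complements of $U_\pm$ in $M_\pm(\bv)$ have codimension at least two.
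\end{Prop}

\begin{proof}
By symmetry it suffices to treat $U_+$. The complement of $\UU$ in $\MM_+(\bv)$ is a finite union of strata, indexed by the classes $\ba_1,\dots,\ba_n$ of the Harder--Narasimhan factors for $-$-stability. Here $n\geq2$, and no two of the $\ba_i$ are proportional. By \cite[Theorem 4.2 and Proposition 4.3]{NY}, such a stratum has dimension at most
\[
\sum_i\dim\MM_-(\ba_i)+\sum_{i<j}\langle\ba_i,\ba_j\rangle .
\]
Now $2\sum_{i<j}\langle\ba_i,\ba_j\rangle=\bv^2-\sum_i\ba_i^2$ and $\dim\MM_+(\bv)=\bv^2=\sum_i\langle\bv,\ba_i\rangle$. So the codimension $d$ of the stratum satisfies
\begin{equation}\label{eq:estimate}
2d\geq\sum_{i=1}^n c(\ba_i),\qquad\text{where}\quad c(\ba)=\langle\bv,\ba\rangle+\ba^2-2\dim\MM_-(\ba).
\end{equation}
We estimate $c(\ba)$ for $\ba=\ba_i$ by means of Theorem \ref{thm:moduli}. Note that $0<\langle\bv,\ba\rangle<\bv^2$ by \eqref{eq:positive}.

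\begin{enumerate}
\item[(a)] Suppose that $\ba^2>0$. Since $\HH$ is hyperbolic, $\ba^2\leq\langle\bv,\ba\rangle^2/\bv^2<\langle\bv,\ba\rangle$. Hence $c(\ba)=\langle\ba,\bv-\ba\rangle\geq1$.
\item[(b)] Suppose that $\ba=m\bu$, with $\bu$ primitive isotropic and $m>0$. Then $\langle\bv,\bu\rangle>\ell(\bu)$ by assumption, so $c(\ba)\geq m\langle\bv,\bu\rangle-2\lfloor m\ell(\bu)/2\rfloor\geq m$. If $c(\ba)=1$, then $m=1$, $\ell(\bu)=2$ and $\langle\ba,\bv-\ba\rangle=3$.
\item[(c)] Suppose that $\ba^2<0$. Then $c(\ba)$ equals $\langle\bv,\ba\rangle$ if $\ba^2$ is even, and $\langle\bv,\ba\rangle+1$ if it is odd. So $c(\ba)\geq1$. If equality holds, then $\langle\bv,\ba\rangle=1$, the class $\ba$ is primitive with $\ba^2=-2$, and $\langle\ba,\bv-\ba\rangle=3$.
\end{enumerate}

Assume that $d\leq1$. Then \eqref{eq:estimate} forces $n=2$ and $c(\ba_1)=c(\ba_2)=1$. If one of the two classes is of type (a), then $\langle\ba_1,\ba_2\rangle=1$, and so the other is of type (a) as well. This contradicts $\langle\ba_1,\ba_2\rangle^2>\ba_1^2\ba_2^2\geq1$. Hence $\langle\ba_1,\ba_2\rangle=3$, and both classes have even square, that is, even rank. A class with $\ell=2$ pairs evenly with classes of even rank, which rules out type (b). Therefore $\ba_1^2=\ba_2^2=-2$ and $\bv^2=2$, so $\sigma_0$ lies on an $A_2$-wall, contrary to our assumption.

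Thus $d\geq2$ for all strata, which proves the claim on the stable locus of $M_+(\bv)$. Write $\bv=m\bv_0$ with $\bv_0$ primitive. The strictly semistable locus is covered by the images of $M_+(m_1\bv_0)\times M_+(m_2\bv_0)$, where $m_1+m_2=m$ and $m_i>0$. These have codimension at least $2m_1m_2\bv_0^2-1$, which is at least $3$ unless $m=2$ and $\bv_0^2=1$. In that case \eqref{eq:positive} shows that every object of $\cA$ of class $\bv_0$ is simple, so the strictly semistable locus is contained in $U_+$.
\end{proof}

We now describe the remaining walls. When $\bv^2=2$, we denote by $\Fix$ the closed subset of a moduli space of class $\bv$ where $E\cong E(K_X)$.

\begin{Lem}\label{lem:A2}
Suppose that $\sigma_0$ lies on an $A_2$-wall for $\bv=\bw_1+\bw_2$, with $\mu(\bw_1)<\mu(\bw_2)$.
\begin{enumerate}
\item There is a unique object $T_i\in\cA$ of class $\bw_i$, and it is simple and spherical. The spaces $V_+=\Ext^1(T_2,T_1)$ and $V_-=\Ext^1(T_1,T_2)$ have dimension three, and $\bP V_\pm$ maps bijectively onto $P_\pm:=M_\pm(\bv)\setminus U_\pm$.
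\item The set $P_\pm\cap\Fix$ is the union of a line and a point. The objects on the line have the form $\varpi_*F$ with $\bv(F)^2=0$.
\item There are linear coordinates $y_1,y_2,y_3$ on $V_+$ and $z_1,z_2,z_3$ on $V_-$ in which the Yoneda square
\[
V_+\oplus V_-=\Ext^1(T_1\oplus T_2,T_1\oplus T_2)\longrightarrow\Ext^2(T_1\oplus T_2,T_1\oplus T_2)\cong\C^2
\]
is $(y_1z_1+y_2z_2,\;y_3z_3)$, for a suitable basis of the target.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\langle\bw_1,\bw_2\rangle=3$ and $\langle\bv,\bw_i\rangle=1$. By \eqref{eq:positive} an object $T_i$ of class $\bw_i$ is simple. It is therefore spherical, and it is unique by \eqref{eq:simple}. The lattice $\Z\bw_1+\Z\bw_2$ has square-free discriminant $-5$, so it equals $\HH$. A non-simple object of class $\bv$ has exactly two simple factors, each pairing to $1$ with $\bv$. Their classes have the form $k\bw_1+(1-k)\bw_2$, of square $-2-10k(k-1)$. This is at least $-2$, so $k\in\{0,1\}$, and the factors are $T_1$ and $T_2$. Such an object is $\pm$-semistable exactly when it is the extension defined by a nonzero element of $V_\pm$. This proves (1).

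Write $T_i=\varpi_*S_i$ and $\bs_i=\bv(S_i)$, as in \eqref{eq:spherical}. The complex $\RHom(T_2,T_1)$ is concentrated in degree one, so the two summands of
\begin{equation}\label{eq:V+}
V_+=\Ext^1(S_2,S_1)\oplus\Ext^1(S_2,\iota^*S_1)
\end{equation}
have dimensions $a=\langle\bs_1,\bs_2\rangle$ and $b=\langle\iota^*\bs_1,\bs_2\rangle$, with $a+b=3$. The classes $\delta(\bs_i)$ have square $-4$ in a negative definite lattice, and their product is $2(a-b)$. Hence $|a-b|\leq2$. After replacing $S_1$ by $\iota^*S_1$ if necessary, we have $a=2$ and $b=1$. (So the $\delta(\bs_i)$ span a rescaled root lattice $A_2$, which explains our terminology.)

A trivialization of $\varpi^*\OO_X(K_X)$ gives isomorphisms $\epsilon_i\colon T_i\to T_i(K_X)$, which are natural in $S_i$. The functor $-\otimes\OO_X(K_X)$ acts on $V_+$ by $J(y)=\epsilon_1^{-1}\circ y(K_X)\circ\epsilon_2$. By naturality, $J=1$ on the first summand of \eqref{eq:V+}. Since $\iota$ changes the sign of the trivialization, $J=-1$ on the second. Thus $P_+\cap\Fix$ is a line and a point. The line consists of the push-forwards of extensions of $S_2$ by $S_1$, and $(\bs_1+\bs_2)^2=0$. The same argument applies to $P_-$, which proves (2).

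The target in (3) is $\Ext^2(T_1,T_1)\oplus\Ext^2(T_2,T_2)$, and $t_i(\gamma)=\tr(\epsilon_i\circ\gamma)\in H^2(X,K_X)$ is a coordinate on the $i$-th summand. The square of $(y,z)$ is $(y\circ z,z\circ y)$. The pairing $t_1(y\circ z)$ is perfect by Serre duality, and graded symmetry of the trace gives $t_2(z\circ y)=-t_1(J(y)\circ z)$. Choose a basis of eigenvectors for $J$ and the dual basis of $V_-$. Then the two coordinates of the square are
\[
y_1z_1+y_2z_2+y_3z_3\qquad\text{and}\qquad -(y_1z_1+y_2z_2-y_3z_3),
\]
which gives (3).
\end{proof}

\section{Main theorems}\label{sec:main}

We first combine the previous sections to cross a single wall.

\begin{Prop}\label{prop:onewall}
Let $\sigma_0$ be as in Section \ref{sec:wall}, and let $0\neq\bv\in\HH$. There is an (anti-)autoequivalence $\Phi$ which fixes both classes $(\bv,L)$ and induces an isomorphism between dense open subsets $U_\pm\subset M_\pm(\bv)$, such that:
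\begin{enumerate}
\item the complements of $U_\pm$ in $M_\pm(\bv,L)$ have codimension at least two, unless $(\bv,L)$ is of type $A_2$;
\item if $\bv^2\leq1$, then $\Phi$ is an autoequivalence and $U_\pm=M_\pm(\bv)$;
\item if $\bv^2=2$, then the complements of $U_\pm$ meet $\Fix$ in dimension at most one.
\end{enumerate}
\end{Prop}

\begin{proof}
If $\bv$ is not effective, then both spaces are empty. For effective $\bv$ we use induction on $Z_0(\bv)$. Suppose first that there is a rigid simple object $T$ whose class $\bw$ satisfies $\langle\bv,\bw\rangle\leq0$, and let $R$ be the functor of Lemma \ref{lem:reflection}. There are three possibilities.

If $\bv\in\Q\bw$, then $\mu(\bv)$ is extremal. So every object of $\cA$ of class $\bv$ is semistable on both sides, and we take $\Phi=\id$. If $\langle\bv,\bw\rangle=0$, then we take $\Phi=R$, which fixes both classes $(\bv,L)$ and induces an isomorphism. Otherwise, $\bv'=R_\bw\bv$ satisfies $Z_0(\bv')<Z_0(\bv)$, so the proposition holds for $\bv'$ with some functor $\Phi'$. We take $\Phi=R\circ\Phi'^{-1}\circ R$, which induces
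\[
M_+(\bv)\cong M_-(\bv')\dashrightarrow M_+(\bv')\cong M_-(\bv).
\]
It fixes the classes $(\bv,L)$ because $R$ acts on $K(X)$ as an involution. It inherits (1)--(3) from $\Phi'$, because $R$ preserves spherical objects and commutes with $-\otimes\OO_X(K_X)$.

We may now assume that $\bv$ pairs positively with the class of every rigid simple object. By \eqref{eq:simple}, it pairs non-negatively with the class of every other simple object. In particular $\bv^2\geq0$.

If $\bv^2=0$, then the class $\ba$ of any simple factor of an object of class $\bv$ satisfies $\langle\bv,\ba\rangle=0$, and hence $\ba^2\geq0$. Since $\HH_\R$ contains a vector of negative square, $\ba$ is proportional to $\bv$. Thus $\MM_+(\bv)=\MM_-(\bv)$, and we take $\Phi=\id$.

If $\bv^2>0$, then $\bv^\perp\cap\HH$ is negative definite, so \eqref{eq:positive} holds. For $\bv^2=1$ this implies that all objects of class $\bv$ are simple, and we take $\Phi=\id$. For $\bv^2\geq2$ we use Proposition \ref{prop:duality} if it applies, and take $\Phi=\id$ if it does not. In the latter case Proposition \ref{prop:codim} gives the result, unless we are on an $A_2$-wall. There the complements are the surfaces $P_\pm$ of Lemma \ref{lem:A2}, inside spaces of pure dimension three. Their objects have determinant $\det(T_1\oplus T_2)$, which gives (1), and (3) follows from Lemma \ref{lem:A2}(2).
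\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the stability conditions for which $Z(\bv)=0$, or for which the lattice $\{\ba\in\Lambda\mid Z(\ba)\in\R Z(\bv)\}$ has rank at least three. They lie in a countable union of submanifolds of real codimension two. A general path from $\sigma$ to $\tau$ avoids this union, and it crosses finitely many walls, each transversally. After a rotation, each crossing point is as in Section \ref{sec:wall}, with $Z_0(\bv)>0$. Let $\Phi$ be the composition of the functors given by Proposition \ref{prop:onewall}. In each intermediate chamber, intersect the two open sets coming from the adjacent walls. The composed map is defined and invertible outside a finite union of sets, each isomorphic to a locally closed subset of one of the complements in Proposition \ref{prop:onewall}. The theorem follows.
\end{proof}

\begin{Rem}\label{rem:fix}
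Every (anti-)autoequivalence commutes with $-\otimes\OO_X(K_X)$. So for $\bv^2=2$, the proof also shows that the complements of the open sets in Theorem \ref{thm:main} meet $\Fix$ in dimension at most one.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{cor:orbits}]
Let $\Lambda_{\mathrm{ev}}\subset\Lambda$ be the sublattice of classes of even rank, and write $\bar\ba\in\Num(X)/2$ for the reduction of $c_1(\ba)$, where $\ba\in\Lambda_{\mathrm{ev}}$. We have $\bar\ba=0$ if and only if $\ba$ pairs evenly with all of $\Lambda_{\mathrm{ev}}$. Hence $h\in O(\Lambda)$ induces an automorphism $\bar h$ of $\Num(X)/2$, which preserves the quadratic form $q(\bar\ba)=\ba^2/2 \bmod 2$.

We claim that there is an $h\in O(\Lambda)$ with $h\bv_0=\bv_0'$ and $\bar h=1$. Write $\Num(X)=(\Z e+\Z f)\oplus E_8(-1)$, with $(e^2)=(f^2)=0$ and $(e,f)=1$. By Wall's theorem, $\bv_0=h_1\bv_*$ and $\bv_0'=h_2\bv_*$ for some $h_1,h_2\in O(\Lambda)$, where
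\[
\bv_*=\begin{cases}
(1,0,-\bv_0^2/2)&\text{if $\bv_0^2$ is odd,}\\
(2,0,-\bv_0^2/4)&\text{if $\ell(\bv_0)=2$,}\\
(0,e+nf,0)&\text{if $\ell(\bv_0)=1$ and $\bv_0^2=2n$.}
\end{cases}
\]
It suffices to lift $\gamma=\bar h_2^{-1}\bar h_1$ to an isometry $k$ fixing $\bv_*$, since we can then take $h=h_2kh_1^{-1}$. We use the classical fact that the orthogonal groups of $\Num(X)$ and of $E_8(-1)$ surject onto those of their reductions modulo $2$; see \cite{BP}. This settles the first two cases.

In the third case $\gamma$ fixes $\bar\bv_*$. So $\gamma\bar f$ is the reduction of a class $c=ae+(1-an)f+z$ with $a\in\Z$ and $z\in E_8(-1)$, and $4$ divides $(c^2)$. The vectors $(0,f,0)$ and $(2,c,(c^2)/4)$ are isotropic and pair to $1$ with $\bv_*$. Together with $\bv_*$, each spans a unimodular lattice whose complement is the odd unimodular lattice of signature $(1,9)$. Hence some isometry $k_1$ fixes $\bv_*$ and takes the first vector to the second. Now $\bar k_1^{-1}\gamma$ fixes $\bar e$ and $\bar f$, so it lifts to $O(E_8(-1))$. This proves the claim.

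If $\bar\ba=0$, then $\varpi^*\ba$ is divisible by $2$. So
\[
g(\bx)=\bx+\tfrac12\varpi^*(h\varpi_*\bx-\varpi_*\bx)
\]
defines an endomorphism of $\tH$. It is the identity on anti-invariant classes and satisfies $g\varpi^*=\varpi^*h$. Thus it is a Hodge isometry commuting with $\iota^*$. In particular, $h\mho_\sigma$ or its conjugate lies in $P_0^+(X)$. By Proposition \ref{prop:lifting}, $h$ is induced by an (anti-)autoequivalence $\Psi$ with $\Psi\sigma\in\Stabd(X)$. It gives an isomorphism $M_\sigma(\bv)\cong M_{\Psi\sigma}(\bv')$. Here $\Psi\sigma$ is generic for $\bv'$, and $\bv'$ is not of type $A_2$. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:components}]
Let $\sigma$ be invariant under $-\otimes\OO_X(K_X)$. It induces an $\iota^*$-invariant slicing on $\Db(\X)$, in which $F$ is semistable if and only if $\varpi_*F$ is; see \cite[Section 2]{MMS} and \cite[Section 4]{PPZ}. With the central charge $Z_\sigma\circ\varpi_*$ this is a stability condition $\ts$, once we check the support property on all of $\tL$. Let $\bx$ be the class of a stable object and put $\ba=\varpi_*\bx\neq0$. Since $\bx^2\geq-2$, formula \eqref{eq:delta} gives $-\delta(\bx)^2\leq2\ba^2+8$. Hence $\|\bx\|\leq C\|\ba\|\leq C'|Z_\sigma(\ba)|$ for constants $C,C'$, as required.

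By \cite[Theorem 1.3]{Comp}, the autoequivalences of a projective K3 surface act transitively on the connected components of its space of stability conditions. So $\tPhi\ts\in\Stabd(\X)$ for some autoequivalence $\tPhi$. By Theorem \ref{thm:K3}(2) we may assume that $\tPhi$ acts trivially on $\tH$. Then $\mho_\sigma\in P_0^+(X)$, so there is a $\sigma'\in\Stabd(X)$ with the same central charge as $\sigma$. By Theorem \ref{thm:K3}(1) we may further assume that $\tPhi\ts=\ts'$. Lemmas \ref{lem:descent} and \ref{lem:det} now give an autoequivalence of $\Db(X)$ which takes $\sigma$ to $\sigma'$ and fixes both classes $(\bv,L)$. We do the same for $\tau$ and apply Theorem \ref{thm:main}.
\end{proof}

\section{Moduli spaces of type \texorpdfstring{$A_2$}{A2}}\label{sec:sharp}

In this last section we prove Theorem \ref{thm:sharp}. We will need walls with a prescribed lattice. Let $\HH\subset\Lambda$ be a primitive hyperbolic sublattice of rank two. Let $\alpha\in\HH_\R$ satisfy $\alpha^2>0$, and suppose that it is orthogonal to no class in $\HH$ of square $-1$ or $-2$. Choose a very general $\xi\in\HH_\R^\perp$ with $\xi^2>0$. After changing the sign of $\xi$ if necessary, we have $\alpha+i\xi\in P_0^+(X)$. Any $\sigma_0\in\Stabd(X)$ above this point is as in Section \ref{sec:wall}, with $Z_0=\langle\alpha,-\rangle$ on $\HH$. We say that it is \emph{associated to $(\HH,\alpha)$}.

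\subsection{Two irreducible components}
In this subsection we assume that $\bv^2=2$, and that $\bv=\varpi_*\bx$ for some $\bx\in\tL$ with $\bx^2=0$. Both $\bv$ and $\bx$ are primitive. For generic $\sigma$, let $Y_\sigma\subset M_\sigma(\bv)$ be the closure of the set of objects $\varpi_*F$, where $F$ is $\ts$-stable of class $\bx$. We have $\varpi^*\varpi_*F=F\oplus\iota^*F$, so Theorem \ref{thm:K3}(3) shows that $Y_\sigma$ is either empty or an irreducible surface.

\begin{Lem}\label{lem:Y}
The only isotropic classes in $\tL$ with push-forward $\bv$ are $\bx$ and $\iota^*\bx$. The locus $\Fix\subset M_\sigma(\bv)$ is the union of $Y_\sigma$ and a finite set.
\end{Lem}

\begin{proof}
Let $\bx'\in\tL$ satisfy $\varpi_*\bx'=\bv$ and $\bx'^2\geq-2$. By \eqref{eq:delta}, the pair $(\bx'^2,\delta(\bx')^2)$ is $(0,-4)$ or $(-2,-12)$. In the first case, consider the anti-invariant classes
\[
\bx-\bx'=\tfrac12(\delta(\bx)-\delta(\bx')),\qquad \bx-\iota^*\bx'=\tfrac12(\delta(\bx)+\delta(\bx')).
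\]
Their squares add up to $-4$, and neither square is $-2$. So one of the two classes vanishes. In the second case there are finitely many possibilities for $\bx'$, each with at most one stable object. The description of $\Fix$ now follows from Theorem \ref{thm:Enriques}.
\end{proof}

The two families of extensions in the next proof are those of \cite[Section 8]{NY}. What we need is their birational type and their position relative to $Y_\sigma$.

\begin{Prop}\label{prop:components}
For every generic $\sigma\in\Stabd(X)$, the surface $Y_\sigma$ is nonempty. It lies on an irreducible component of $M_\sigma(\bv)$ which is rationally connected, and on one which is not.
\end{Prop}

\begin{proof}
By Remark \ref{rem:fix} and Lemma \ref{lem:Y}, if $Y_\sigma\neq\varnothing$, then the birational map $M_\sigma(\bv)\dashrightarrow M_\tau(\bv)$ of Theorem \ref{thm:main} is a local isomorphism at the generic point of $Y_\sigma$ and sends it to the generic point of $Y_\tau$. It therefore suffices to find each of the two components for one stability condition.

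By Wall's theorem, $\bv$ is equivalent under $O(\Lambda)$ to $(2,e+f,0)$, with $e,f$ as in Section \ref{sec:main}. This vector pairs to $1$ with $(0,f,0)$ and to $2$ with $(0,0,-1)$. So for each $\ell\in\{1,2\}$ there is a primitive isotropic $\bu$ with $\langle\bv,\bu\rangle=\ell(\bu)=\ell$. Put
\[
\tilde\bu=\tfrac1\ell\varpi^*\bu,\qquad\ba=\varpi_*\tilde\bu=\tfrac2\ell\bu,\qquad\bw=\bv-\ba=\varpi_*(\bx-\tilde\bu).
\]
Then $\bw^2=(\bx-\tilde\bu)^2=-2$ and $\langle\bw,\ba\rangle=2$. The hyperbolic lattice $\HH=\Z\bw+\Z\bu$ is primitive. Indeed, it is unimodular if $\ell=1$. If $\ell=2$, it has discriminant $-4$, and none of $\bw$, $\bu$, $\bw+\bu=\bv$ is divisible by $2$.

Let $\alpha=\bv-\frac12\bw$. Then $\alpha^2>0$ and $\langle\alpha,\bw\rangle=\langle\alpha,\ba\rangle=1$, and $\alpha^\perp\cap\HH$ is generated by the class $\bw-\ba$ of square $-6$. Let $\sigma_0$ be associated to $(\HH,\alpha)$. If $p,q$ are integers with $pq<0$, then $(p\bw+q\bu)^2\leq-4$. Hence every effective class is a non-negative integral combination of $\bw$ and $\bu$. It follows that the push-forward $T$ of a $\ts_0$-semistable object of class $\bx-\tilde\bu$ and phase $0$ is simple in $\cA$, and thus spherical. It also follows that every $+$-stable object of class $\ba$ is simple.

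Next we find an irreducible surface $N$ which parametrizes distinct $+$-stable objects $G$ of class $\ba$ with $G\cong G(K_X)$. If $\ell=2$, we take $N=M_+(\bu)\cong X$. Its objects satisfy $\ext^1(G,G)=2$, so $\ext^2(G,G)=1$ and $G\cong G(K_X)$.

If $\ell=1$, then $M_+(\bu)$ is nonempty and has positive dimension. If one of its objects has the form $\varpi_*F$, then $\delta(\bv(F))\neq0$, because $\varpi^*\bu$ is primitive. So $\bv(F)^2=-2$ and $\delta(\bv(F))^2=-8$ by \eqref{eq:delta}, and there are only finitely many such objects. All others pull back to $\iota^*$-invariant $\ts_+$-stable objects of class $\tilde\bu$. Thus the $\ts_+$-stable objects of class $\tilde\bu$ form a nonempty open subset of a K3 surface, on which $\iota^*$ acts with a curve of fixed points. This involution changes the sign of Mukai's symplectic form, since $\iota$ is anti-symplectic. It extends to the whole K3 surface, and the quotient by a non-symplectic involution with fixed points is rational. We let $N$ be the quotient of the locus of stable objects $F$ with $F\not\cong\iota^*F$. This is a rational surface, which parametrizes the objects $G=\varpi_*F$.

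In both cases $\ext^1(T,G)=2$ for all $G\in N$. The lines $\bP\Ext^1(T,G)$ form an \'etale locally trivial $\bP^1$-bundle $B\to N$. A non-split extension $0\to G\to E\to T\to0$ has $G$ as its only proper nonzero subobject. So all these extensions are stable on one side of the wall, and they give an injective morphism $B\to M_\sigma(\bv)$ for $\sigma=\sigma_+$ or $\sigma=\sigma_-$. Since $\dim B=3$, the closure of the image is an irreducible component birational to $B$. If $\ell=2$, it is not rationally connected, as $B$ dominates $X$. If $\ell=1$, it is rationally connected by \cite{GHS}.

Finally, $-\otimes\OO_X(K_X)$ acts linearly on each $\Ext^1(T,G)$, so it has a fixed point on each fibre of $B\to N$. Our component therefore contains an irreducible surface inside $\Fix$. By Lemma \ref{lem:Y}, this surface is $Y_\sigma$.
\end{proof}

\subsection{The position of the two planes}
Now let $\sigma_0$ lie on an $A_2$-wall for $\bv$, and use the notation of Lemma \ref{lem:A2}. By part (2) of that lemma, the previous subsection applies to $\bv$. The dense open set $U=U_+\cong U_-$ identifies the irreducible components of $M_+(\bv)$ with those of $M_-(\bv)$.

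\begin{Prop}\label{prop:planes}
Each of the surfaces $P_\pm$ lies on exactly one irreducible component of $M_\pm(\bv)$. One of these two components is rationally connected, and the other is not.
\end{Prop}

\begin{proof}
Let $E_0=T_1\oplus T_2$, and let $D$ be the spectrum of the base ring of its miniversal formal deformation. It is cut out in the completion of $V_+\oplus V_-$ by two power series, whose quadratic terms are the components of the Yoneda square. By Lemma \ref{lem:A2}(3), these quadrics form a regular sequence. So $D$ is a complete intersection of dimension four, and its tangent cone is defined by the two quadrics. The cycle of this cone is $Q_++Q_-$, where
\[
Q_+=\{y_1z_1+y_2z_2=z_3=0\},\qquad Q_-=\{y_1z_1+y_2z_2=y_3=0\}
\]
are reduced and irreducible. The cycle of the tangent cone is additive over the irreducible components of $D$, so $D$ has at most two components.

Each irreducible component $W$ of $U$ determines, by closure, an irreducible component $\overline W$ of the stack $\MM_{\sigma_0}(\bv)$. The map $D\to\MM_{\sigma_0}(\bv)$ is flat. Hence, if $\overline W$ contains $E_0$, its preimage is a nonempty union of components of $D$, and the preimages of different $\overline W$ have no component in common.

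By Lemma \ref{lem:A2}(2), the surface $Y_{\sigma_+}$ contains a line in $P_+$. Every extension specializes to $E_0$. So the two components given by Proposition \ref{prop:components} both contain $E_0$ in their closure. It follows that $D$ has exactly two components, which correspond to these two, and that no other $\overline W$ contains $E_0$. Label them $W_+$ and $W_-$ in such a way that the component of $D$ over $\overline W_\pm$ has tangent cone $Q_\pm$.

The universal extension defines a morphism $V_+\to\MM_{\sigma_0}(\bv)$ which sends the origin to $E_0$. By versality, its completion at the origin lifts to a morphism to $D$, whose derivative is the inclusion of $V_+=\{z=0\}$. If $P_+$ is contained in $\overline W$, then so is the whole image of $V_+$. Then $W$ is one of $W_\pm$, and the corresponding tangent cone contains $V_+$. Since $V_+\not\subset Q_-$, we get $W=W_+$. In the same way, $P_-$ lies only on the component corresponding to $W_-$.
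\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $\bw_1,\bw_2$ be the classes of the two spherical objects in Definition \ref{def:A2}, and write $\bw_i=\varpi_*\bs_i$ as in \eqref{eq:spherical}. Then $(\bv,L)=\varpi_*(\bs_1+\bs_2)$ in $K(X)$. The lattice $\HH=\Z\bw_1+\Z\bw_2$ has discriminant $-5$, so it is primitive and hyperbolic. Moreover $\bv^\perp\cap\HH$ is generated by the class $\bw_1-\bw_2$ of square $-10$. Let $\sigma_0$ be associated to $(\HH,\bv)$, so that \eqref{eq:positive} holds. Pushing forward $\ts_0$-semistable objects of class $\bs_i$, we see that the $\bw_i$ are effective. Thus $\sigma_0$ lies on an $A_2$-wall, and $P_\pm\subset M_\pm(\bv,L)$.

By Lemma \ref{lem:A2}(2), the class $(\bv,L)\in K(X)$ is the push-forward of an isotropic class in $\tL$. By Lemma \ref{lem:Y}, this determines $L$ in terms of $\bv$. Hence $(\bv,L+K_X)$ is not of type $A_2$.

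For an irreducible threefold $W$, let $b(W)$ be the rank of the group of two-dimensional cycles on $W$ modulo algebraic equivalence. It is finite, being at most the Picard number of a resolution of a projective compactification. By the localization sequence \cite[Example 10.3.4]{Ful}, removing a closed subset of dimension at most one does not change $b(W)$. If $W$ is projective, then removing one irreducible surface lowers $b(W)$ by exactly one, because the surface has positive degree. For a scheme $M$ of pure dimension three, put
\[
r(M)=\sum_W b(W),
\]
where $W$ runs over the irreducible components of $M$ whose projective models are not rationally connected. Then $r$ is invariant under isomorphisms in codimension one.

By Proposition \ref{prop:planes}, one of the numbers $r(M_\pm(\bv))$ equals $r(U)$ and the other equals $r(U)+1$. The same holds after restricting to the determinant $L$. This proves (1).

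(2) Suppose that $\bv=\bw_1+\bw_2$ is of type $A_2$. By \eqref{eq:spherical} and Theorem \ref{thm:K3}(3), the spaces $M_\sigma(\bw_i)$ are nonempty. So $c_1(\bw_i)$ is congruent modulo $2$ to a nodal cycle $D_i$, by Theorem \ref{thm:moduli}(4). The $\bw_i$ have even rank, so $(D_1,D_2)\equiv\langle\bw_1,\bw_2\rangle=3 \bmod 2$. All components of a nodal cycle are smooth rational curves, and two of them must have odd intersection number.

Conversely, let $C_1,C_2$ be smooth rational curves with $(C_1,C_2)=2k+1$. By Theorem \ref{thm:moduli}(4), the vectors $\bw_1=(2,C_1,0)$ and $\bw_2=(0,C_2,k-1)$ are the classes of stable objects, which are spherical. We have $\langle\bw_1,\bw_2\rangle=3$, so $\bw_1+\bw_2$ has square $2$ and is of type $A_2$.
\end{proof}

\end{document}
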